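\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}

\title[The data threshold for traveling waves]{The optimal data threshold for traveling waves of the free boundary Navier-Stokes-Fourier system}
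\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a layer of viscous, incompressible, heat-conducting fluid with a free surface, driven by force, stress, and heat sources that travel with speed $\gamma$. Choi and Tice constructed traveling waves when $\gamma\neq0$, the Marangoni coefficient is small, and the sources are small. We remove the condition on the Marangoni coefficient and determine how large the sources may be at each speed. For a Newtonian fluid obeying Fourier's law, with temperature-dependent coefficients, the admissible size grows like $\sqrt{|\gamma|/\log|\gamma|}$. Thus sources of any size generate waves at all high speeds. A nonexistence theorem shows that this rate, including the logarithm, is optimal for this class of fluids. We also find the thresholds for general constitutive laws and for low speeds. For heat sources alone the threshold does not degenerate as $\gamma\to0$, and we obtain stationary solutions in every dimension $n\ge2$.
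\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem formulation}
We work with the model of Choi and Tice \cite{CT}. Let $n\ge2$ and $d=n-1$, and write $x=(x',x_n)\in\R^d\times\R$ and $x'=(x_1,x'')$. For a positive function $h$ on $\R^d$, let $\Omega_h=\{0<x_n<h(x')\}$ and let $\Sigma_h$ be the graph of $h$. An incompressible fluid of unit density and equilibrium depth $b>0$ lies between the wall $\Sigma_0=\{x_n=0\}$ and a moving graph. It is subject to gravity of strength $\fg>0$. At the wall it is at rest and has a fixed temperature, which we normalize to zero.

The material is described by three smooth functions. The viscous stress $\Gamma(\theta,M)$ is a symmetric matrix depending on the temperature $\theta$ and the symmetrized velocity gradient $M$. The heat flux $\Phi(\theta,z)\in\R^n$ depends on the temperature and its gradient $z$. The surface tension is $\sigma(\theta)$. We assume only that $\sigma(0)>0$ and that, for some $\mu,\kappa>0$,
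\begin{equation}\label{laws}
\Gamma(\cdot,0)=0,\quad \Phi(0,0)=0,\quad D\Gamma(0,0)(\theta,M)=\mu M,\quad D\Phi(0,0)(\theta,z)=-\kappa z.
\end{equation}
We call the laws \emph{gradient-linear} if $\Gamma$ and $\Phi$ are linear in their second arguments. The main example is $\Gamma=m(\theta)M$, $\Phi=-k(\theta)z$, which gives the Navier-Stokes-Fourier system with temperature-dependent viscosity, conductivity, and surface tension.

\subsection{Traveling waves}
Let a bulk force $\mathrm f$, a surface stress $\mathrm t$, and a surface heat source $\mathrm h$ move with velocity $\gamma e_1$. A flow that is steady in the frame of the sources has a velocity $w$, temperature $\phi$, nonhydrostatic pressure $q$, and surface elevation $\eta$ satisfying
\begin{equation}\label{sys}
\begin{cases}
(w-\gamma e_1)\cdot\nabla w+\nabla\cdot(qI-\Gamma(\phi,\D w))+\fg(\nabla'\eta,0)=\mathrm f,\quad\nabla\cdot w=0&\text{in }\Omega_{b+\eta},\\
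(w-\gamma e_1)\cdot\nabla\phi+\nabla\cdot\Phi(\phi,\nabla\phi)=0&\text{in }\Omega_{b+\eta},\\
(\Gamma(\phi,\D w)-qI)\nu=\sigma(\phi)\cH\nu+\nabla_\Sigma[\sigma(\phi)]+\mathrm t\nu&\text{on }\Sigma_{b+\eta},\\
w\cdot\cN+\gamma\p_1\eta=0,\quad\Phi(\phi,\nabla\phi)\cdot\nu=-\mathrm h&\text{on }\Sigma_{b+\eta},\\
w=0,\quad\phi=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}
Here $(\nabla w)_{ij}=\p_jw_i$, $\D w=\nabla w+\nabla w^t$, $\cN=(-\nabla'\eta,1)$, $\nu=\cN/|\cN|$, $\cH=\nabla'\cdot(\nabla'\eta/|\cN|)$, and $\nabla_\Sigma=(I-\nu\otimes\nu)\nabla$.

Fix an integer $s>n/2$ and put $r=s+1/2$. By a \emph{wave} we mean a solution of \eqref{sys} with
\[
w,\phi\in H^{s+2}(\Omega_{b+\eta}),\quad q\in H^{s+1}(\Omega_{b+\eta}),\quad\nabla'\eta\in H^{s+3/2}(\R^d),\quad\inf\eta>-b,
\]
and $\eta\to0$ at infinity. Waves are classical solutions. In the single case $(n,\gamma)=(2,0)$ we require $\eta\to0$ only as $x_1\to-\infty$, and we allow any finite limit as $x_1\to+\infty$.

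Leoni and Tice \cite{LT} constructed isothermal waves for $\gamma\ne0$ and small sources; see \cite{ST1,KT} for other geometries. Stevenson and Tice \cite{ST2} reached $\gamma=0$ for $n=3$ by using $L^p$-based spaces with $p<2$, and they note that their method does not apply when $n=2$. Large sources have been treated in periodic settings: by Banihashemi and Nguyen \cite{BN} for isotropic stress and small speed, and by Nguyen and Stevenson \cite{NS} for Darcy flow, through global continuation. For steady planar flow without a free boundary, it is known that a large velocity at infinity compensates for a large force; see Konieczny and Mucha \cite{KM} and Guillod, Korobkov, and Ren \cite{GKR}.

The closest work is \cite{CT}. Its main theorem solves \eqref{sys} under three restrictions. The speed is nonzero, the sources lie in an unspecified neighborhood of zero that depends on the speed, and
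\begin{equation}\label{CTcond}
C_{n,b}\,|\sigma'(0)|^2<\mu\kappa
\end{equation}
for a certain constant $C_{n,b}>0$. We remove \eqref{CTcond}, and we replace the neighborhood by a ball whose radius has the optimal dependence on $\gamma$. For gradient-linear laws this radius tends to infinity with the speed. To our knowledge this is new even for isothermal fluids.

\subsection{Reformulation in a fixed coordinate system}
We flatten the domain with a smoothing extension of $\eta$ and transform the velocity so that it stays solenoidal, as in Beale \cite{B84} and in \cite{ST2}. Let $\Omega=\Omega_b$, and let $\bar\eta$ be the bounded harmonic function in $\Omega$ that equals $\eta$ on $\Sigma_b$ and $0$ on $\Sigma_0$. Put
\[
\se=\nabla\bar\eta,\quad\fF(x)=x+\bar\eta(x)e_n,\quad J=1+\se_n,\quad A=(\nabla\fF)^{-1},\quad B=J^{-1}\nabla\fF.
\]
If $|\se|\le1/2$, then $\fF$ maps $\Omega$ diffeomorphically onto $\Omega_{b+\eta}$, and $J,A,B$ are smooth functions of $\se$. Define $u,\psi,p$ by $Bu=w\circ\fF$, $\psi=\phi\circ\fF$, and $p=q\circ\fF$. The incompressibility, kinematic, and wall conditions become
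\begin{equation}\label{con}
\nabla\cdot u=0\text{ in }\Omega,\qquad u_n+\gamma\p_1\eta=0\text{ on }\Sigma_b,\qquad(u,\psi)=0\text{ on }\Sigma_0.
\end{equation}
We test the momentum and heat equations with $(Bv)\circ\fF^{-1}$ and $\chi\circ\fF^{-1}$, where $v,\chi\in H^1(\Omega)$ vanish on $\Sigma_0$. The rest of \eqref{sys} is then equivalent to the validity, for all such $v$ and $\chi$, of
\begin{multline}\label{mom}
\int_\Omega\big(-\gamma\p_1u\cdot v+\mu\D u:\nabla v-p\nabla\cdot v+\fg\nabla'\eta\cdot v'\big)-\int_{\Sigma_b}(\sigma'(0)\nabla'\psi,\sigma(0)\Delta'\eta)\cdot v\\
=\int_\Omega(\mathsf f\cdot v+\mathsf G:\nabla v)+\int_{\Sigma_b}\mathsf k\cdot v
\end{multline}
and
\begin{equation}\label{heat}
\int_\Omega(-\gamma\p_1\psi\,\chi+\kappa\nabla\psi\cdot\nabla\chi)=\int_\Omega(\mathsf l\chi+\mathsf g\cdot\nabla\chi)+\int_{\Sigma_b}\mathsf m\chi.
\end{equation}
With the abbreviations
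\[
\mathsf S=J\,\Gamma\big(\psi,\nabla(Bu)A+(\nabla(Bu)A)^t\big)A^t,\quad\mathsf q=JA\,\Phi(\psi,A^t\nabla\psi),\quad\mathsf b=u+\gamma\p_1\bar\eta\,e_n,
\]
the right sides are given by
\begin{equation}\label{rhs}
\begin{aligned}
\mathsf f&=JB^t\gamma\p_1(Bu)-\gamma\p_1u-B^t(\mathsf b\cdot\nabla)(Bu)-\textstyle\sum_j(\p_jB)^t\mathsf Se_j+JB^t(\mathrm f\circ\fF),\\
\mathsf l&=(J-1)\gamma\p_1\psi-\mathsf b\cdot\nabla\psi,\qquad\mathsf G=\mu\D u-B^t\mathsf S,\qquad\mathsf g=\kappa\nabla\psi+\mathsf q,\\
\mathsf k&=B^t\big[\sigma(\psi)\cH\cN+|\cN|\sigma'(\psi)(I-\nu\otimes\nu)(\nabla'\psi,0)+(\mathrm t\circ\fF)\cN\big]-(\sigma'(0)\nabla'\psi,\sigma(0)\Delta'\eta),\\
\mathsf m&=|\cN|\,\mathrm h\circ\fF.
\end{aligned}
\end{equation}
The pressure does not appear in \eqref{rhs}.

\subsection{Main theorems}
We use the same sources as \cite{CT}, namely $\mathrm f=\mathfrak f(x)+f(x')$, $\mathrm t=\mathcal T(x)+T(x')$, and $\mathrm h=\mathfrak H(x)+H(x')$. We write $\norm{\fd}$ for the norm of
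\[
\fd=(\mathfrak f,f,\mathcal T,T,\mathfrak H,H)\in H^{s+1}(\R^n)\times H^s(\R^d)\times H^{s+2}(\R^n)\times H^r(\R^d)\times H^{s+2}(\R^n)\times H^r(\R^d).
\]

Solutions are measured in norms that depend on the speed. A hat denotes the Fourier transform in $x'$, normalized so that $\nabla'$ has symbol $i\xi$. Set
\[
\br\xi=(1+|\xi|^2)^{1/2},\quad\tau=\gamma\xi_1,\quad\lambda=\br\xi+|\tau|^{1/2},\quad\varrho=|\xi|\br\xi^{-3/2},
\]
and let $\Lambda$ be the multiplier with symbol $\lambda$. For a space $Z$ of functions on $\R^d$, we write $L^pZ=L^p((0,b);Z)$. Define
\begin{equation}\label{norms}
\begin{aligned}
\norm G_\bP&=\norm{\Lambda^{1/2}G}_{L^2H^r}+\norm G_{L^\infty H^r},&\norm y_\bQ&=\norm{\Lambda y}_\bP+\norm{\p_ny}_\bP,\\
\norm G_\bF&=\norm{\Lambda^{-1/2}G}_{L^2H^r},&\norm\eta_\bY&=\norm{\br\xi^r\lambda^{1/2}(\varrho\br\xi^2+|\tau|/\varrho)\hat\eta}_{L^2}.
\end{aligned}
\end{equation}
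Let $\bX$ be the space of triples $U=(u,\psi,\eta)\in\bQ\times\bQ\times\bY$ satisfying \eqref{con}. For fixed $\gamma\ne0$, $\bY$ is the space $X^{s+5/2}$ of \cite{LT,CT}, with an equivalent norm. The norm of $\bX$ is then controlled by that of the solution space of \cite{CT},
\[
\mathcal X^s=H^{s+2}(\Omega)\times H^{s+2}(\Omega)\times H^{s+1}(\Omega)\times X^{s+5/2}(\R^d)\ni(u,\psi,p,\eta).
\]

Finally, the thresholds are
\[
R_0(\gamma)=\sqrt{\frac{2+|\gamma|}{\log(2+|\gamma|)}},\qquad
R(\gamma)=R_0(\gamma)\cdot\begin{cases}\min\{1,|\gamma|^{1/2}\}&\text{if }n=2,\\(\log(e+|\gamma|^{-1}))^{-1/2}&\text{if }n=3,\\1&\text{if }n\ge4.\end{cases}
\]
For gradient-linear laws we put $R^*=R$ and $R_0^*=R_0$. For all other laws we put $R^*=\min\{1,R\}$ and $R_0^*=1$.

\begin{theorem}\label{main}
Assume \eqref{laws}, and let $\sigma'(0)\in\R$ be arbitrary. There are constants $c,c_1,C>0$, independent of $\gamma$, such that the following hold on the open set $\mathcal U=\{(\gamma,\fd):\norm\fd<cR^*(\gamma)\}$.
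\begin{enumerate}
\item For each $(\gamma,\fd)\in\mathcal U$ there is a wave with $|\eta|\le b/2$, $|\nabla'\eta|\le1$, and
\begin{equation}\label{est}
\norm U_\bX\le C\norm\fd,\qquad\norm w_{L^\infty}+\norm\phi_{L^\infty}+\norm\eta_{W^{1,\infty}}\le C\norm\fd/R(\gamma).
\end{equation}
\item It is the only wave with these sources and $\norm U_\bX<c_1R^*(\gamma)$.
\item The map $(\gamma,\fd)\mapsto(u,\psi,p,\eta)\in\mathcal X^s$ is $C^1$ on $\mathcal U\cap\{\gamma\ne0\}$.
\end{enumerate}
In particular, for gradient-linear laws every $\fd$ generates a wave at every speed with
\[
|\gamma|\ge C(2+\norm\fd)^2\log(2+\norm\fd).
\]
\end{theorem}

For $n\le3$ the threshold $R$ vanishes at $\gamma=0$. This loss does not occur when the fluid is driven by heat alone.

\begin{theorem}\label{thermal}
Assume \eqref{laws}, and let $\sigma'(0)\in\R$ be arbitrary. There are constants $c,C>0$ with the following property. For every $\gamma\in\R$ and every $\fd=(0,0,0,0,\mathfrak H,H)$ with $\norm\fd<cR_0^*(\gamma)$, there is a wave satisfying \eqref{est} with $R_0$ in place of $R$.
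\end{theorem}

These waves are again locally unique and $C^1$ in $\fd$; for low speeds and $n\le3$ the relevant norm is \eqref{plus}. Our last result shows that all of these thresholds have the correct order. In each item the sources that are not mentioned are zero, and $C$ is independent of $\gamma$.

\begin{theorem}\label{sharp}
Let $\Gamma=\mu M$ and let $\sigma$ be constant.
\begin{enumerate}
\item Let $\Phi=-\kappa e^{-\theta}z$. For every $\gamma\in\R$ there is $H\in C_c^\infty(\R^d)$ with $\norm H_{H^r}\le CR_0(\gamma)$ for which no wave exists.
\item Let $\Phi=-\kappa z/\sqrt{1+|z|^2}$. There is $H\in C_c^\infty(\R^d)$ for which no wave exists at any speed.
\item Let $n\in\{2,3\}$. For every sufficiently small $|\gamma|>0$ there is $f\in C_c^\infty(\R^d)$ with $\norm f_{H^s}\le CR(\gamma)$ for which no wave satisfies $|\eta|\le b/2$ and $|\nabla'\eta|\le1$. For $\gamma=0$ there are such $f$ of arbitrarily small norm.
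\end{enumerate}
\end{theorem}

Optimality is thus meant over each of the two classes of laws. A particular law may admit larger sources, and we do not decide whether uniformly elliptic nonlinear laws do. The third item does not exclude waves of large amplitude or slope, and we make no claim of global uniqueness.

\subsection{Proof techniques and challenges}
Condition \eqref{CTcond} comes from asking that the coupled velocity-temperature form be coercive. This is not needed, because the left side of \eqref{heat} involves neither $u$ nor $\eta$. We solve for the temperature first and treat the Marangoni stress as a known term.

The main difficulty is the dependence on $\gamma$, which multiplies several nonlinear terms in \eqref{rhs}. We regard $\gamma\p_1$ as a time derivative, so that $\lambda$ is the usual parabolic weight. In Section \ref{linear} we bound the inverse of the linearized operator uniformly in $\gamma$. The proof uses the real and imaginary parts of an energy identity at each frequency, in the spirit of \cite{Kaplan,B84}, and needs no symbol asymptotics.

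The growth of the threshold comes from the bound $\norm{1/\lambda}_{L^2(d\xi_1)}\lesssim1/R_0$. In Section \ref{spaces} we show that it produces a factor $1/R_0$ in every product with one derivative to spare. For gradient-linear laws all nonlinear terms are of this kind, and Theorem \ref{main} follows in Section \ref{nonlinear}. In Section \ref{slow} we prove Theorem \ref{thermal}, using the fact that the linear Marangoni stress is a horizontal gradient. Theorem \ref{sharp} is proved in Section \ref{optimal}. Its logarithm comes from a subsolution that spreads the heating over about $\log|\gamma|$ dyadic scales.

Throughout, the constants implicit in $\lesssim$ and $\asymp$ depend only on $n,s,b,\fg,\Gamma,\Phi,\sigma$. They never depend on $\gamma$.

\section{Estimates in the Speed-Dependent Spaces}\label{spaces}

\subsection{The gain from the speed}
The thresholds enter through the bounds
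\begin{equation}\label{ints}
\int_\R\frac{dt}{1+t^2+|\gamma t|}\lesssim R_0^{-2},\qquad\int_{|\xi|<1}\frac{|\xi|^2\,d\xi}{\gamma^2\xi_1^2+|\xi|^4}\lesssim R^{-2}.
\end{equation}
The first is clear for $|\gamma|\le2$. For $|\gamma|>2$ it follows by splitting the integral at $|t|=|\gamma|^{\pm1}$. The second integrand is at most
\[
\frac1{\gamma^2+\xi_1^2}+\frac{|\xi''|^2}{\gamma^2\xi_1^2+|\xi''|^4},
\]
whose integral in $\xi_1$ is at most $2\pi/|\gamma|$. This suffices if $|\gamma|\ge1$ or $d=1$. If $d=2$, the second integral equals $2\pi\int_0^1(\gamma^2+t^2)^{-1/2}dt$. If $d\ge3$, it is at most $\int_{|\xi|<1}|\xi|^{-2}d\xi<\infty$.

Let $H^r_{ul}$ be the space of pointwise multipliers of $H^r(\R^d)$, with the operator norm. Since $r>d/2$, a theorem of Strichartz \cite{Str} says that this norm is equivalent to $\sup_y\norm{\chi(\cdot-y)a}_{H^r}$ for any fixed nonzero $\chi\in C_c^\infty$. Hence $H^r_{ul}$ is a Banach algebra containing $H^r$ and $C_b^{s+1}$, and composition with a smooth function maps its bounded sets to bounded sets.

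\begin{lemma}\label{gain}
For functions on $\R^d$ we have $\norm a_{H^r_{ul}}\lesssim R_0^{-1}\norm{\Lambda a}_{H^r}$ and
\[
\norm{\Lambda^{-1/2}(a_1a_2)}_{H^r}\lesssim R_0^{-1}\big(\norm{\Lambda^{1/2}a_1}_{H^r}\norm{a_2}_{H^r}+\norm{a_1}_{H^r}\norm{\Lambda^{1/2}a_2}_{H^r}\big).
\]
\end{lemma}
\begin{proof}
The weight $\lambda$ is subadditive, so $\lambda(\xi+\zeta)^{-1/2}\le\lambda(\xi+\zeta)^{-1}(\lambda(\xi)^{1/2}+\lambda(\zeta)^{1/2})$. By duality, both claims therefore follow from
\[
\iint\frac{\br{\xi+\zeta}^r}{\br\xi^r\br\zeta^r}\,\frac{g_1(\xi)g_2(\zeta)g_3(\xi+\zeta)}{\lambda(\varpi)}\,d\xi\,d\zeta\lesssim R_0^{-1}\prod_{j=1}^3\norm{g_j}_{L^2},
\]
where $g_j\ge0$ and $\varpi$ is either $\xi$ or $\xi+\zeta$. The first quotient is $\lesssim\br{\xi''}^{-r}+\br{\zeta''}^{-r}$, and $\lambda(\varpi)^2\ge1+\varpi_1^2+|\gamma\varpi_1|$. Put $\tilde g_j=\norm{g_j}_{L^2(d\xi_1)}$. By Cauchy-Schwarz and \eqref{ints}, the integral of the second quotient in $(\xi_1,\zeta_1)$ is $\lesssim R_0^{-1}\tilde g_1(\xi'')\tilde g_2(\zeta'')\tilde g_3(\xi''+\zeta'')$. This ends the proof if $d=1$. If $d\ge2$, apply Cauchy-Schwarz in the same way in $(\xi'',\zeta'')$, using $\br\cdot^{-r}\in L^2(\R^{d-1})$.
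\end{proof}

\subsection{Products and compositions}
For $h\in\R^d$ let $\delta_ha=a(\cdot+h)-a$. Let $\omega$ be the sum of two measures on $\R^d$: the measure $|h|^{-d-1}dh$ on $\{|h|<1\}$, and the image of $t^{-3/2}dt$ on $(0,1)$ under $t\mapsto\gamma te_1$. Then $\lambda\asymp1+\int|e^{ih\cdot\xi}-1|^2d\omega(h)$, so
\begin{equation}\label{diff}
\norm G_\bP\asymp\norm G_{L^\infty H^r}+\Big(\int\norm{\delta_hG}_{L^2H^r}^2\,d\omega\Big)^{1/2}.
\end{equation}
We define $\norm a_\bM$ by the right side of \eqref{diff} with $H^r_{ul}$ in place of $H^r$.

\begin{lemma}\label{alg}
The following hold.
\begin{enumerate}
\item $\norm{a_1a_2}_\bM\lesssim\norm{a_1}_\bM\norm{a_2}_\bM$ and $\norm{aG}_\bP\lesssim\norm a_\bM\norm G_\bP$.
\item $\norm G_\bM+\norm G_\bF\lesssim\norm G_\bP$, $\norm y_\bM\lesssim R_0^{-1}\norm y_\bQ$, and $\norm{G_1G_2}_\bF\lesssim R_0^{-1}\norm{G_1}_\bP\norm{G_2}_\bP$.
\item If $a$ is a smooth function, then $\sz\mapsto a(\sz)$ is $C^1$ on $\bM$. This map and its derivative are bounded on the unit ball, uniformly in $\gamma$.
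\item $\norm{a\,\gamma\p_1y}_\bF\lesssim(\norm a_\bM+R_0^{-1}\norm{\gamma\p_1a}_\bP)\norm y_\bQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), write $\delta_h(aG)=a(\cdot+h)\delta_hG+(\delta_ha)G$. In the variable $x_n$, place the differenced factor in $L^2$ and the other in $L^\infty$. The first bound in (2) is immediate. The other two follow by applying Lemma \ref{gain}, at each height, to $y$, to $\delta_hy$, and to $G_1G_2$.

For (3), the identity $\delta_ha(\sz)=\int_0^1Da(\sz+t\delta_h\sz)\,dt\;\delta_h\sz$ shows that $a(\sz)$ is bounded in $\bM$ when $\sz$ is. The same holds for $Da$ and $D^2a$, so Taylor's formula and (1) give the claim.

For (4), write $a\gamma\p_1y=\gamma\p_1(ay)-(\gamma\p_1a)y$. The last term is covered by (1) and (2). Put $\{G\}^2=\int_0^1\norm{\delta_{\gamma te_1}G}_{L^2H^r}^2t^{-5/2}dt$. Since
\[
\lambda^{-1}\tau^2\le|\tau|^{3/2}\lesssim1+\int_0^1|e^{it\tau}-1|^2t^{-5/2}dt\lesssim\lambda^3,
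\]
we have $\norm{\gamma\p_1(ay)}_\bF\lesssim\norm{ay}_{L^2H^r}+\{ay\}$ and $\{y\}\lesssim\norm y_\bQ$. Moreover, $\norm{\delta_{\gamma te_1}a}_{L^2H^r}\le t\norm{\gamma\p_1a}_{L^2H^r}$. Hence $\{ay\}\lesssim\norm a_\bM\{y\}+\norm{\gamma\p_1a}_\bP\norm y_\bM$, and (2) completes the proof.
\end{proof}

\begin{lemma}\label{geom}
We have
\[
\norm{(\nabla\se,\gamma\p_1\bar\eta,\gamma\p_1\se)}_\bP+\norm{(\nabla')^2\eta}_{H^r}\lesssim\norm\eta_\bY.
\]
If $R(\gamma)>0$ and $\eta\in\bY$, then $\hat\eta\in L^1$ and $\norm\se_\bM\lesssim R^{-1}\norm\eta_\bY$.
\end{lemma}
\begin{proof}
The bound for $(\nabla')^2\eta$ is immediate from \eqref{norms}. The map $\eta\mapsto\bar\eta$ has symbol $\sinh(|\xi|x_n)/\sinh(|\xi|b)$. We split $\eta$ at $|\xi|=1$.

On $|\xi|\ge1$, a function whose transform is bounded by $m(\xi)e^{-|\xi|(b-x_n)}|\hat\eta|$ has $\bP$ norm $\lesssim\norm{\br\xi^r\lambda^{1/2}|\xi|^{-1/2}m\hat\eta}_{L^2}$. This is $\lesssim\norm\eta_\bY$ whenever $m\lesssim|\xi|(|\xi|+|\tau|)$. That condition holds for $\nabla\se$, $\gamma\p_1\bar\eta$, $\gamma\p_1\se$, and $\Lambda\se$. In particular the high-frequency part of $\se$ is bounded in $\bQ$, and Lemma \ref{alg}(2) applies to it.

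On $|\xi|<1$, the weight defining $\bY$ is comparable to $\lambda^{1/2}(|\xi|+|\tau|/|\xi|)$. The symbols of $\nabla\se$, $\gamma\p_1\bar\eta$, and $\gamma\p_1\se$ are $O(|\xi|+|\tau|)$, which gives the $\bP$ bounds. The symbol of $\se$ is bounded, and $\norm{e^{i\xi\cdot x'}}_\bM\lesssim\lambda^{1/2}$. So the low-frequency part of $\se$ has $\bM$ norm $\lesssim\int_{|\xi|<1}\lambda^{1/2}|\hat\eta|\lesssim R^{-1}\norm\eta_\bY$, by Cauchy-Schwarz and \eqref{ints}. The same bound gives $\hat\eta\in L^1$.
\end{proof}

\section{Solvability of the Linearized System}\label{linear}

In this section the right sides of \eqref{mom} and \eqref{heat} are prescribed:
\[
\mathsf r=(\mathsf f,\mathsf l,\mathsf G,\mathsf g,\mathsf k,\mathsf m)\in\bW=\bF\times\bF\times\bP\times\bP\times H^r\times H^r.
\]

\subsection{The problem at a fixed frequency}
Fix $\xi\ne0$. We omit hats, read $\nabla$ as $(i\xi,\p_n)$, and write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(0,b)$. Put
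\[
[v]=\br\xi\norm v+\norm{\p_nv},\qquad[v]_\lambda=\lambda\norm v+\norm{\p_nv}.
\]
The one-dimensional Sobolev inequality gives
\begin{equation}\label{sob}
\norm v_{L^\infty}\lesssim\br\xi^{-1/2}[v],\qquad\norm v_{L^\infty}\lesssim\lambda^{-1/2}[v]_\lambda.
\end{equation}
Korn's inequality states that $\norm v_{H^1(\Omega)}\lesssim\norm{\D v}_{L^2(\Omega)}$ if $v=0$ on $\Sigma_0$; see \cite{B81,LT}. Applying it to $\chi(\varepsilon x')e^{i\xi\cdot x'}v(x_n)$ and letting $\varepsilon\to0$, we get $[v]\lesssim\norm{\D v}$ whenever $v(0)=0$.

Let $V=\{v\in H^1((0,b);\mathbb C^n):v(0)=0,\ \nabla\cdot v=0\}$. For $v\in V$ we have $v_n(b)=-\int_0^bi\xi\cdot v'$. Using this for $|\xi|\le1$ and \eqref{sob} for $|\xi|\ge1$, we find
\begin{equation}\label{tr}
|v_n(b)|\lesssim\varrho[v].
\end{equation}
Conversely, take $\chi\in C_c^\infty(-b,b)$ with $\chi(0)=1$, and set $v_n^*=\chi(\br\xi(b-x_n))$ and $(v^*)'=i\xi|\xi|^{-2}\p_nv_n^*$. Then $v^*\in V$, $v_n^*(b)=1$, and $[v^*]\lesssim1/\varrho$. Finally, let $\beta=\fg+\sigma(0)|\xi|^2\asymp\br\xi^2$.

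\begin{lemma}\label{fiber}
Let $\ell$ be an antilinear functional on $V$ with $|\ell(v)|\le E[v]_\lambda$. There is a unique $(u,\eta)\in V\times\mathbb C$ such that $u_n(b)=-i\tau\eta$ and
\begin{equation}\label{fib}
-i\tau(u,v)+\tfrac\mu2(\D u,\D v)+\beta\eta\,\overline{v_n(b)}=\ell(v)\quad\text{for all }v\in V.
\end{equation}
It satisfies $[u]_\lambda+(\varrho\br\xi^2+|\tau|/\varrho)|\eta|\lesssim E$.
\end{lemma}
\begin{proof}
If $\tau\ne0$, substitute $\eta=iu_n(b)/\tau$. The resulting form has real part $\frac\mu2\norm{\D u}^2$ on the diagonal, so the Lax-Milgram theorem applies. If $\tau=0$, apply that theorem on $\{v\in V:v_n(b)=0\}$, and then determine $\eta$ by taking $v=v^*$.

For the estimate, take $v=u$ and separate real and imaginary parts. Together with \eqref{tr}, this gives
\begin{equation}\label{three}
[u]^2\lesssim E[u]_\lambda,\qquad|\tau|\norm u^2\le|\tau|\beta|\eta|^2+E[u]_\lambda,\qquad|\tau||\eta|\lesssim\varrho[u].
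\end{equation}
Suppose that $|\tau|\le\br\xi^2$. Then $[\cdot]_\lambda\asymp[\cdot]$, so $[u]_\lambda\lesssim E$. Taking $v=v^*$ in \eqref{fib} gives $\beta|\eta|\lesssim E/\varrho$.

Suppose instead that $|\tau|>\br\xi^2$. Then $\beta\varrho^2\lesssim|\tau|$, so the last bound in \eqref{three} gives $|\tau|\beta|\eta|^2\lesssim[u]^2$ and $\varrho\beta|\eta|\lesssim[u]$. The first two bounds now give $[u]_\lambda^2\lesssim E[u]_\lambda$.

In both cases the estimate of $|\tau||\eta|/\varrho$ follows from \eqref{three}.
\end{proof}

\subsection{The solution operator}
When $R(\gamma)=0$, that is, when $\gamma=0$ and $n\le3$, the next result is understood with $\eta$ taken modulo constants and $\norm\eta_\bY=\norm{\nabla'\eta}_{H^{s+3/2}}$.

\begin{proposition}\label{lin}
For every $\gamma\in\R$ and $\mathsf r\in\bW$, the equations \eqref{mom} and \eqref{heat} have a unique solution $(U,p)\in\bX\times L^2(\Omega)$. It satisfies
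\[
\norm U_\bX+\norm{(p,\nabla'p)}_\bF\lesssim\norm{\mathsf r}_\bW.
\]
We write $U=\mathcal S\mathsf r$.
\end{proposition}
\begin{proof}
The equations are equivalent to their Fourier transforms at almost every $\xi$. We show that these are uniquely solvable. The solutions are measurable in $\xi$, since the spaces and forms vary continuously off a null set. By uniqueness they are the transforms of real functions.

\emph{Temperature.} By \eqref{sob}, the right side of the transformed equation \eqref{heat} is $\lesssim E'[\chi]_\lambda$, where
\[
E'=\lambda^{-1}\norm{\mathsf l}+\norm{\mathsf g}+\lambda^{-1/2}|\mathsf m|,\qquad\norm{\br\xi^r\lambda^{1/2}E'}_{L^2(d\xi)}\lesssim\norm{\mathsf r}_\bW.
\]
The Lax-Milgram theorem gives a unique $\psi$. Taking $\chi=\psi$ and using both real and imaginary parts, we get $[\psi]_\lambda\lesssim E'$. Hence $\lambda\norm\psi_{L^\infty}\lesssim\lambda^{1/2}E'$. These bounds control every part of $\norm\psi_\bQ$ except $\norm{\p_n\psi}_{L^\infty H^r}$. For that part, the equation
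\[
\p_n(\kappa\p_n\psi-\mathsf g_n)=(\kappa|\xi|^2-i\tau)\psi+i\xi\cdot\mathsf g'-\mathsf l
\]
shows that $[\kappa\p_n\psi-\mathsf g_n]_\lambda\lesssim\lambda E'$. By \eqref{sob}, $\kappa\p_n\psi-\mathsf g_n$ is therefore bounded in $L^\infty H^r$. So is $\mathsf g_n$, and we conclude that $\norm\psi_\bQ\lesssim\norm{\mathsf r}_\bW$.

\emph{Velocity and surface.} We now have $\norm{\nabla'\psi|_{\Sigma_b}}_{H^r}\lesssim\norm{\mathsf r}_\bW$, so we may absorb $\sigma'(0)(\nabla'\psi,0)$ into $\mathsf k$. This is possible for any value of $\sigma'(0)$. Put
\begin{equation}\label{E}
\ell(v)=(\mathsf f,v)+(\mathsf G,\nabla v)+\mathsf k\cdot\overline{v(b)},\qquad E=\lambda^{-1}\norm{\mathsf f}+\norm{\mathsf G}+\lambda^{-1/2}|\mathsf k|.
\end{equation}
Then $|\ell(v)|\lesssim E[v]_\lambda$, and $E$ obeys the same weighted bound as $E'$. For $v\in V$ we have $(i\xi\eta,v')=\eta\,\overline{v_n(b)}$, so on $V$ the equation \eqref{mom} becomes \eqref{fib}. Lemma \ref{fiber} and \eqref{sob} control $\norm\eta_\bY$ and every part of $\norm u_\bQ$ except $\norm{\p_nu}_{L^\infty H^r}$.

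\emph{Pressure.} For $v\in H^1(0,b)$ with $v(0)=0$, let
\[
L(v)=-i\tau(u,v)+\tfrac\mu2(\D u,\D v)+\fg(i\xi\eta,v')+\sigma(0)|\xi|^2\eta\,\overline{v_n(b)}-\ell(v).
\]
Then $L=0$ on $V$, and $|L(v)|\lesssim\lambda\br\xi^{-1}E[v]$ by Lemma \ref{fiber} and \eqref{sob}. Given $g\in L^2(0,b)$, the field
\[
v_n=\int_0^{x_n}e^{-|\xi|(x_n-t)}g(t)\,dt,\qquad v'=-i\xi|\xi|^{-1}v_n
\]
satisfies $v(0)=0$, $\nabla\cdot v=g$, and $[v]\lesssim\norm g$. Hence there is a unique $p$ with $L(v)=(p,\nabla\cdot v)$ for all $v$, and $\br\xi\norm p\lesssim\lambda E$. This is the claimed pressure bound.

\emph{Shear.} Let $S=\mu\D u-\mathsf G$, so that $\norm S\lesssim E$. For $j<n$,
\begin{equation}\label{shear}
\p_nS_{jn}=-i\tau u_j+i\xi_j(p+\fg\eta)-\sum_{k<n}i\xi_kS_{jk}-\mathsf f_j.
\end{equation}
Thus $[S_{jn}]_\lambda\lesssim\lambda E$, and $S_{jn}$ is bounded in $L^\infty H^r$ by \eqref{sob}. The identities $\mu\p_nu_j=S_{jn}+\mathsf G_{jn}-\mu\p_ju_n$ and $\p_nu_n=-\nabla'\cdot u'$ give the remaining bound.
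\end{proof}

\section{Nonlinear Analysis}\label{nonlinear}

Write \eqref{rhs} as $\mathsf r=\mathsf r_0(U)+\mathsf r_1(U,\fd)$, where $\mathsf r_1$ consists of the three terms containing $\mathrm f$, $\mathrm t$, and $\mathrm h$.

\begin{proposition}\label{nl}
There is $c_0>0$, independent of $\gamma$, such that on the ball $\norm U_\bX<c_0R^*$ we have $|\se|\le1/2$, the maps $\mathsf r_0$ and $\mathsf r_1$ are $C^1$ into $\bW$, $\mathsf r_0(0)=0$, and
\[
\norm{D\mathsf r_0(U)}\lesssim\frac{\norm U_\bX}{R^*},\qquad\norm{\mathsf r_1(U,\fd)}_\bW\lesssim\norm\fd,\qquad\norm{D_U\mathsf r_1(U,\fd)}\lesssim\frac{\norm\fd}{R}.
\]
\end{proposition}
\begin{proof}
Let $\mathsf p$ denote any entry of $(u,\psi,\nabla u,\nabla\psi,\nabla\se,\gamma\p_1\bar\eta,\gamma\p_1\se)$. Let $\sz=(u,\psi,\se)$ for gradient-linear laws, and $\sz=(u,\psi,\se,\nabla u,\nabla\psi,\nabla\se)$ otherwise. Both $\mathsf p$ and $\sz$ are linear in $U$. By Lemmas \ref{alg} and \ref{geom},
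\begin{equation}\label{zp}
\norm{\mathsf p}_\bP\lesssim\norm U_\bX,\qquad\norm{(u,\psi,\se)}_\bM\lesssim\norm U_\bX/R,\qquad\norm\sz_\bM\lesssim\norm U_\bX/R^*.
\end{equation}
Choose $c_0$ so that $\norm\sz_\bM\le1$ and $|\se|\le1/2$ on the ball.

Now expand \eqref{rhs}, using \eqref{laws} and $\p_j(Bu)=B\p_ju+(DB(\se)\p_j\se)u$. Each component of $\mathsf r_0$ is a finite sum of terms of the following types. In each type, $a$ is a smooth function that does not depend on $\gamma$.
\begin{enumerate}
\item[(i)] $a(\sz)\mathsf p$ with $a(0)=0$. These occur in $\mathsf G$, $\mathsf g$, $\mathsf f$, and $\mathsf l$.
\item[(ii)] $a(\sz)\mathsf p_1\mathsf p_2$. These occur only in $\mathsf f$ and $\mathsf l$. They come from $(\p_jB)^t\mathsf Se_j$ and from the part $\gamma\p_1\bar\eta\,\p_n$ of $\mathsf b\cdot\nabla$.
\item[(iii)] $a(\se)\gamma\p_1y$ with $a(0)=0$ and $y$ an entry of $(u,\psi)$. These occur only in $\mathsf f$ and $\mathsf l$. They come from $(JB^tB-I)\gamma\p_1u$ and $(J-1)\gamma\p_1\psi$.
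\item[(iv)] $a(\psi,\se)$ with $a(0)=0$, times an entry of $(\nabla')^2\eta$ or $\nabla'\psi$, evaluated on $\Sigma_b$. These make up $\mathsf k$.
\end{enumerate}
If $a(0)=0$, then Lemma \ref{alg}(3) and \eqref{zp} show that $U\mapsto a(\sz)\in\bM$ is $C^1$, with size $O(\norm U_\bX/R^*)$ and derivative $O(1/R^*)$.

For type (i) we use the product $\bM\times\bP\to\bP\subset\bF$. For type (ii) we also use the product $\bP\times\bP\to\bF$, which has norm $O(1/R_0)$. For type (iii) we use Lemma \ref{alg}(4) and $\gamma\p_1a(\se)=Da(\se)\gamma\p_1\se$. For type (iv), note that $\psi$ and $\se$ are continuous in $x_n$ with values in $H^r_{ul}$, because their vertical derivatives lie in $\bP$. Their traces therefore obey the bound in \eqref{zp}, while the other factor has $H^r$ norm $O(\norm U_\bX)$. Since $R^*\le R\le R_0$, every term is $C^1$ with derivative $O(\norm U_\bX/R^*)$.

We turn to $\mathsf r_1$. Since $\bar\eta$ is harmonic,
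\begin{equation}\label{harm}
\p_n\se=(\nabla'\se_n,-\nabla'\cdot\se').
\end{equation}
So vertical derivatives of $\se$ can be traded for horizontal ones. It follows that $\se$ and $\bar\eta$ have norm $\lesssim\norm\se_\bM$ in the uniformly local space $H^s_{ul}(\Omega)$. As $s>n/2$, this space multiplies $H^j(\Omega)$ for $0\le j\le s$. A change of variables, the chain rule, and induction on $j$ then give
\[
\norm{g\circ\fF}_{H^j(\Omega)}\lesssim\norm g_{H^j(\R^n)},\qquad0\le j\le s+1.
\]
The map $(g,\eta)\mapsto g\circ\fF$ is continuous in these norms. This is clear for $g\in C_c^\infty$ and follows in general by density. Moreover,
\[
g\circ\fF_{\eta+\zeta}-g\circ\fF_\eta=\bar\zeta\int_0^1(\p_ng)\circ\fF_{\eta+t\zeta}\,dt,\qquad\norm{\bar\zeta}_{H^s_{ul}(\Omega)}+\norm\zeta_{H^r_{ul}}\lesssim\norm\zeta_\bY/R.
\]
Hence $\mathrm f\circ\fF\in H^s(\Omega)$ and $(\mathrm t,\mathrm h)\circ\fF|_{\Sigma_b}\in H^r$ are $C^1$ in $(\eta,\fd)$. They have size $O(\norm\fd)$ and $\eta$-derivative $O(\norm\fd/R)$. Their coefficients in \eqref{rhs} are smooth functions of $\se$, and $\norm\cdot_\bF\le\norm\cdot_{L^2H^s}$. This proves the claims about $\mathsf r_1$.
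\end{proof}

The space $\bX$ controls only one vertical derivative. We recover the others from the equations, with bounds that may depend on $\gamma$.

\begin{lemma}\label{reg}
After decreasing $c_0$, independently of $\gamma$, every solution $(U,p)\in\bX\times L^2$ of \eqref{mom}--\eqref{rhs} with $\norm U_\bX<c_0R^*$ satisfies $u,\psi\in H^{s+2}(\Omega)$ and $p\in H^{s+1}(\Omega)$, and it defines a wave. A family of such solutions with $\gamma\ne0$ that is $C^1$ in $(\gamma,\fd)$ with values in $\bQ\times\bQ\times\bY\times L^2H^{s+1}$ is also $C^1$ with values in $\mathcal X^s$.
\end{lemma}
\begin{proof}
Let $\cW^j=\{G:\p_n^iG\in L^2H^{s+1-i}\text{ for }0\le i\le j\}$, so that $\cW^{s+1}=H^{s+1}(\Omega)$. The proof of Lemma \ref{geom} shows that $\se\in C_b^\infty+H^{s+2}(\Omega)$ and $\nabla\se\in H^{s+1}(\Omega)$.

If $G\in\cW^j$, then $\p_n^iG\in L^\infty H^{r-i}$ for $i<j$, by the trace theorem. Also, $H^{r-\alpha}\cdot H^{r-\alpha'}\subset H^{r-\alpha-\alpha'}$ when $\alpha,\alpha'\ge0$ and $\alpha+\alpha'\le r$. The chain rule and Taylor's formula therefore show that, for $1\le j\le s+1$ and smooth $a$ with $a(\cdot,0)=0$,
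\begin{equation}\label{Wj}
(\eta,G)\mapsto a(\se,G)\quad\text{is $C^1$ from $\bY\times\cW^j$ to $\cW^j$}.
\end{equation}

We prove by induction that $\nabla u,\nabla\psi,p\in\cW^j$ for $j\le s+1$. For $j=0$ this follows from Proposition \ref{lin}, since $\bF=L^2H^s$ at fixed $\gamma$. Assume it for some $j\le s$. With $\mathsf T=B^t\mathsf S-pI$, the equations give
\[
\nabla\cdot\mathsf T=-\gamma\p_1u+\fg(\nabla'\eta,0)-\mathsf f,\qquad\nabla\cdot\mathsf q=\gamma\p_1\psi+\mathsf l.
\]
By \eqref{Wj}, or by Lemma \ref{alg} if $j=0$, we have $\mathsf T,\mathsf q\in\cW^j$, and the right sides lie in $\cW^j+H^s(\Omega)$. Solving for the vertical derivatives gives $\mathsf Te_n,\mathsf q_n\in\cW^{j+1}$. The induction hypothesis also puts $u$, $\psi$, $\nabla'u$, $\nabla'\psi$, and $\p_nu_n=-\nabla'\cdot u'$ in $\cW^{j+1}$.

At each point, $((\mathsf Te_n)',\mathsf q_n)$ is a smooth function of $(\p_nu',\p_n\psi)$, with parameters $u$, $\psi$, $\nabla'u$, $\nabla'\psi$, $\se$, and $\nabla\se$. Its derivative at the origin is $\operatorname{diag}(\mu I,-\kappa)$. For gradient-linear laws this function is affine, and its matrix is $O(c_0)$-close to that one. For other laws all the variables are $O(c_0)$. In both cases we can solve smoothly for $(\p_nu',\p_n\psi)$, and \eqref{Wj} puts these functions in $\cW^{j+1}$. Then $p=(B^t\mathsf S)_{nn}-\mathsf T_{nn}\in\cW^{j+1}$, which closes the induction. Each step is a composition of $C^1$ maps, and this proves the assertion about families.

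Finally, $A$ and $B$ multiply $H^j(\Omega)$ for $j\le s+2$. By the chain rule, $w$, $\phi$, and $q$ have the regularity of a wave. The function $\eta$ tends to zero at infinity because $\hat\eta\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We must solve $U=\mathcal S(\mathsf r_0(U)+\mathsf r_1(U,\fd))$. By Propositions \ref{lin} and \ref{nl}, the right side has norm $O(\norm\fd)$ at $U=0$, and its derivative in $U$ is $O((\norm U_\bX+\norm\fd)/R^*)$. Choose $c_1<c_0$ small, and then choose $c$ much smaller than $c_1$. For $\norm\fd<cR^*$, the right side is then a contraction of the ball $\norm U_\bX\le c_1R^*$ with constant $1/2$. Its unique fixed point satisfies $\norm U_\bX\lesssim\norm\fd$ and $\norm U_\bX\le c_1R^*/2$. Together with Lemma \ref{reg} and \eqref{zp}, this proves (1) and (2).

For (3), fix $\gamma_0\ne0$, and for $\gamma$ near $\gamma_0$ put $\tilde\eta=\gamma\eta/\gamma_0$. The system at speed $\gamma$ for $(u,\psi,\eta)$ becomes \eqref{con}--\eqref{heat} at speed $\gamma_0$ for $(u,\psi,\tilde\eta)$, once we add
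\[
(\gamma-\gamma_0)\p_1u+\fg(\nabla'(\tilde\eta-\eta),0),\qquad(\gamma-\gamma_0)\p_1\psi,\qquad\sigma(0)\Delta'(\eta-\tilde\eta)e_n
\]
to $\mathsf f$, $\mathsf l$, and $\mathsf k$, respectively. These terms are $C^1$ into $\bW$ and vanish at $\gamma=\gamma_0$, and \eqref{rhs} is affine in $\gamma$. The implicit function theorem therefore gives a local $C^1$ family of solutions $(U,p)$. The norms \eqref{norms} and the radius $R^*$ vary continuously with $\gamma$, so by (2) this family agrees with the solutions already found. Lemma \ref{reg} now gives (3). The last assertion of the theorem follows from the formula for $R$.
\end{proof}

\section{Slowly Traveling and Stationary Heat Sources}\label{slow}

\begin{proof}[Proof of Theorem \ref{thermal}]
If $|\gamma|\ge2$ or $n\ge4$, then $R\asymp R_0$ and Theorem \ref{main} applies. So let $|\gamma|\le2$ and $n\le3$. Then $\lambda\asymp\br\xi$ and $R_0\asymp1$.

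\emph{Reduction.} The factor $1/R$ entered Section \ref{nonlinear} only through the bound on $\norm\se_\bM$. The symbol of $\se-b^{-1}\eta e_n$ is $O(|\xi|)$ at low frequency, so this function has $\bP$ norm $\lesssim\norm\eta_\bY$. Also $\norm\eta_\bM\lesssim\norm\eta_{L^\infty}+\norm{\nabla'\eta}_{H^r}$, because $\int|h|^2d\omega\lesssim1$. Hence
\[
\norm\se_\bM\lesssim\norm\eta_{L^\infty}+\norm\eta_\bY.
\]
To control $\norm\eta_{L^\infty}$ we strengthen the norms. If $n=3$, let $Z=L^{4/3}(\R^2)$. If $n=2$, let $Z=\p_1L^2(\R)+L^1(\R)$, with norm $\norm W_Z=\inf\{\norm{W_1}_{L^2}+\norm{W_2}_{L^1}:W=\p_1W_1+W_2\}$. Put
\begin{equation}\label{plus}
\begin{gathered}
\norm U_+=\norm U_\bX+\begin{cases}\norm\eta_{L^4}&\text{if }n=3,\\\norm\eta_{L^\infty}+\norm{\p_1\eta}_Z+\norm{\p_nu}_{L^2Z}&\text{if }n=2,\end{cases}\\
\norm{\mathsf r}_+=\norm{\mathsf r}_\bW+\norm{(\mathsf f,\mathsf G)}_{L^2Z}+\norm{\mathsf k}_Z.
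\end{gathered}
\end{equation}
We work in the Banach space of those $U$ with $\norm U_+<\infty$ for which $\eta$ behaves at infinity as required of a wave. In both dimensions $\norm\eta_{L^\infty}\lesssim\norm U_+$. So Proposition \ref{nl} and the regularity assertion of Lemma \ref{reg} hold with $\norm U_+$ in place of $\norm U_\bX$ and with $R=R^*=1$.

The heat source appears only in $\mathsf m$, which carries no additional norm. The contraction argument therefore proves the theorem once we establish two facts.
\begin{enumerate}
\item[(a)] Near zero, $\mathsf r_0$ is $C^1$ for the norms \eqref{plus}, with derivative $O(\norm U_+)$.
\item[(b)] $\norm{\mathcal S\mathsf r}_+\lesssim\norm{\mathsf r}_+$, with a suitable choice of the additive constant in $\eta$ when $\gamma=0$.
\end{enumerate}

\emph{Proof of} (a). Take $\sz=(u,\psi,\se,\nabla u,\nabla\psi,\nabla\se)$. Since $\Gamma(\cdot,0)=0$, every term of $\mathsf f$, $\mathsf G$, and $\mathsf k$ has the form $a(\sz)\mathsf p$ or $\gamma a(\sz)\mathsf p$ with $a(0)=0$. Here $\mathsf p$ is an entry of $\nabla u$ or $\nabla\se$ in the bulk, and an entry of $(\nabla')^2\eta$ or $\nabla'\psi$ on $\Sigma_b$.

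If $n=3$, then at every height the norm of $\sz$ in $L^4\cap L^\infty$ is $\lesssim\norm U_+$. The claim follows from $L^4\cdot L^2\subset Z$.

If $n=2$, each $\mathsf p$ has norm $\lesssim\norm U_+$ in $L^2Z$ in the bulk, and in $Z$ on $\Sigma_b$. Indeed, by \eqref{harm} and the decomposition of $\se$ above, each $\mathsf p$ is a combination of $\p_nu$, $\p_1\eta$, and $x_1$-derivatives of $L^2$ functions. The identity $a\,\p_1W_1=\p_1(aW_1)-(\p_1a)W_1$ gives
\[
\norm{aW}_Z\lesssim(\norm a_{L^\infty}+\norm{\p_1a}_{L^2})\norm W_Z.
\]
The expression in parentheses is the norm of an algebra on which smooth functions act smoothly. At every height, the norm of $\sz$ in this algebra is $\lesssim\norm U_+$. This proves (a).

\emph{Proof of} (b) \emph{for $n=3$.} We restore the Marangoni term in \eqref{E}. For $|\xi|\le1$, Lemma \ref{fiber} gives
\[
|\xi|^{1/2}|\hat\eta|\lesssim|\xi|^{-1/2}\big(\norm{\hat{\mathsf f}}+\norm{\hat{\mathsf G}}+|\hat{\mathsf k}|\big)+|\hat\psi(\xi,b)|.
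\]
High frequencies are controlled by $\norm\eta_\bY$. The claim follows from the embedding $\dot H^{1/2}(\R^2)\subset L^4$ and its dual $L^{4/3}\subset\dot H^{-1/2}(\R^2)$.

\emph{Proof of} (b) \emph{for $n=2$.} With $S=\mu\D u-\mathsf G$, equation \eqref{shear} and its boundary condition read
\[
\p_2S_{12}=\fg\p_1\eta-\mathsf f_1+\p_1(p-\gamma u_1-S_{11}),\qquad S_{12}|_{\Sigma_b}=\mathsf k_1+\sigma'(0)\p_1\psi.
\]
Integrate downward from $\Sigma_b$ and use $\mu\p_2u_1=S_{12}+\mathsf G_{12}-\mu\p_1u_2$. The $L^2$ bounds of Proposition \ref{lin} give
\begin{equation}\label{lub}
\norm{\mu\p_2u_1+\fg(b-x_2)\p_1\eta}_{L^2Z}\lesssim\norm{\mathsf r}_+.
\end{equation}
By \eqref{con}, $\gamma\eta=\int_0^bu_1\,dx_2=\int_0^b(b-x_2)\p_2u_1\,dx_2$. With $\alpha=\fg b^3/(3\mu)$, it follows that
\[
\alpha\p_1\eta+\gamma\eta=W=\p_1W_1+W_2,\qquad\norm{W_1}_{L^2}+\norm{W_2}_{L^1}\lesssim\norm{\mathsf r}_+.
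\]
Let $\mathcal K=\alpha^{-1}e^{-\gamma x_1/\alpha}1_{\{x_1>0\}}$ if $\gamma\ge0$, and $\mathcal K=-\alpha^{-1}e^{-\gamma x_1/\alpha}1_{\{x_1<0\}}$ if $\gamma<0$. Then $|\mathcal K|\le1/\alpha$, and $\mathcal K'$ is a measure of total variation at most $2/\alpha$. We have
\[
\eta=\mathcal K'*W_1+\mathcal K*W_2,\qquad\p_1\eta=\mathcal K'*W.
\]
When $\gamma=0$, the first formula is our choice of the additive constant. In that case $W_1$ is square integrable and uniformly continuous, so $\eta$ tends to $0$ at $-\infty$ and to a finite limit at $+\infty$.

The second formula bounds $\norm{\p_1\eta}_Z$. The first bounds $\eta$ in $L^2+L^\infty$, and hence in $L^\infty$, because $\p_1\eta$ is bounded in $L^2$. Finally, \eqref{lub} and $\p_2u_2=-\p_1u_1$ bound $\norm{\p_2u}_{L^2Z}$. This proves (b).
\end{proof}

\section{Optimality of the Thresholds}\label{optimal}

In this section $\Gamma=\mu M$, $\sigma$ is constant, and $\mathrm t=0$.

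\subsection{The energy identity}
The following identity appears in \cite{LT} for $\eta\in H^{5/2}$. We give the proof for our class of waves.

\begin{lemma}\label{energy}
Let $\mathbf m=\int_0^{b+\eta}w'\,dx_n$. Every wave satisfies $\nabla'\cdot\mathbf m=\gamma\p_1\eta$ and
\[
\frac\mu2\int_{\Omega_{b+\eta}}|\D w|^2=\int_{\Omega_{b+\eta}}\mathrm f\cdot w.
\]
If $\mathrm f=0$, then $w=0$ and $\eta=0$.
\end{lemma}
\begin{proof}
The first identity follows from incompressibility and the kinematic condition. Now test the momentum equation with $w$. The convective term vanishes, since $w-\gamma e_1$ is solenoidal and tangent to the boundary. The capillary term is a multiple of $\int\cH\p_1\eta=-\int\p_1(|\cN|-1)=0$. The gravitational term is $\fg\int\nabla'\eta\cdot\mathbf m$. Write $\widehat{\nabla'\eta}=i\xi a(\xi)$. Then $\xi\cdot\hat{\mathbf m}=\tau a$, so this term equals $\fg\int i\tau|a|^2d\xi$. It is real, so it vanishes.

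If $\mathrm f=0$, then $w$ is a rigid motion that vanishes on $\Sigma_0$, so $w=0$. The equations then say that $\fg\eta-\sigma\cH$ is constant. Letting $x_1\to-\infty$ shows that the constant is zero. Hence $\eta\to0$ in all directions, and the maximum principle gives $\eta=0$.
\end{proof}

\subsection{Large heat sources}
\begin{proof}[Proof of Theorem \ref{sharp}, items (1) and (2)]
In (2) we have $|\Phi|<\kappa$, so any $H$ with $\max H>\kappa$ will do.

For (1), suppose that $H$ generates a wave. By Lemma \ref{energy}, $w=0$ and $\eta=0$. The function $W=1-e^{-\phi}$ satisfies $W<1$, tends to zero at infinity, and solves
\[
\kappa(1-W)\Delta W+\gamma\p_1W=0\text{ in }\Omega,\qquad\kappa\p_nW=H\text{ on }\Sigma_b,\qquad W=0\text{ on }\Sigma_0.
\]
We construct subsolutions whose maxima tend to $1$.

Let $\gamma_*=2+|\gamma|$, $N=\lfloor\log_2\gamma_*\rfloor$, and $L_j=2^{N-j}$. Put
\[
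k_j=\Big(1-\frac j{N+1}\Big)^2\quad(0\le j\le N),\qquad k_j=\frac{L_j^2}{(N+1)^2}\quad(j>N).
\]
For $j\ge1$ let $a_j=k_{j-1}-k_j>0$ and $\ell_j=\varepsilon(k_jL_j/\gamma_*)^{1/2}$, where $\varepsilon\in(0,b)$ is a small constant. One checks directly that
\begin{equation}\label{scales}
a_j\le3N^{-1}k_j^{1/2}\min\{1,L_j\},\qquad\ell_j\le\varepsilon\min\{1,L_j\}.
\end{equation}
Fix $\zeta\in C_c^\infty((-1,1);[0,1])$ with $\zeta=1$ on $[-1/2,1/2]$. On $\overline\Omega$ define the $C^2$ functions
\[
V_j=y_j^3,\qquad y_j=\Big(\zeta(x_1/L_j)-|x''|^2-\frac{b-x_n}{\ell_j}\Big)_+\in[0,1].
\]
They vanish on $\Sigma_0$ and outside $\{|x_1|\le L_j,\ |x''|\le1\}$. If $\varepsilon$ is small, independently of $\gamma$ and $j$, then
\[
\Delta V_j\ge6y_j\ell_j^{-2}-Cy_j(1+L_j^{-2})\ge3y_j\ell_j^{-2},\qquad|\gamma\p_1V_j|\le\frac{C\gamma_*y_j}{L_j}=C\varepsilon^2k_jy_j\ell_j^{-2}\le\kappa k_j\Delta V_j.
\]

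For $m\ge1$ let $V=\sum_{j=1}^ma_jV_j\le1-k_m$. At a point where $\p_1V_j\ne0$ we have $|x_1|>L_j/2=L_{j+1}$. All $V_i$ with $i>j$ vanish there, so $1-V\ge k_j$. Thus $\kappa(1-V)\Delta V_j+\gamma\p_1V_j\ge0$ everywhere. Summing over $j$, we obtain
\begin{equation}\label{sub}
\Delta V\ge0,\qquad\kappa(1-V)\Delta V+\gamma\p_1V\ge0.
\end{equation}
On $\Sigma_b$, \eqref{scales} gives
\[
\p_nV\le\sum_{j\ge1,\ L_j\ge|x_1|}\frac{3a_j}{\ell_j}\lesssim\frac{\sqrt{\gamma_*}}N\sum_{j\ge1,\ L_j\ge|x_1|}\min\{L_j^{1/2},L_j^{-1/2}\}\lesssim\frac{\sqrt{\gamma_*}}N\br{x_1}^{-1/2}.
\]
Therefore $\kappa\p_nV\le H$ for every $m$ if we choose, with $C_1$ a large constant,
\[
H=C_1\frac{\sqrt{\gamma_*}}N\br{x_1}^{-1/2}\zeta(x_1/\gamma_*)\,\zeta(|x''|/2).
\]
This source satisfies $\norm H_{H^r}^2\lesssim\gamma_*N^{-2}\int_{|t|<\gamma_*}\br t^{-1}dt\lesssim\gamma_*/N\lesssim R_0^2$.

On the set where $V>W$, \eqref{sub} gives $\kappa(1-W)\Delta(V-W)+\gamma\p_1(V-W)\ge0$. The function $V-W$ vanishes on $\Sigma_0$ and at infinity, and $\p_n(V-W)\le0$ on $\Sigma_b$. By the strong maximum principle and Hopf's lemma it has no positive maximum. Hence $W(0,b)\ge V(0,b)=1-k_m$ for every $m$. Since $k_m\to0$, this contradicts $W<1$.
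\end{proof}

\subsection{Slowly traveling forces}
\begin{proof}[Proof of Theorem \ref{sharp}, item (3)]
Let $K=|\gamma|^{-1/d}$. If $\gamma=0$, let $K$ be any large number. With $\zeta$ as above and a constant $a\ge1$ to be chosen, put $f=(\nabla'\varphi,0)$, where
\[
\varphi=a\,\zeta(x_1/K)\quad\text{if }d=1,\qquad\varphi=a\,\zeta\Big(\frac{\log\br{x'}}{\log K}\Big)\quad\text{if }d=2.
\]
Then $\varphi=a$ for $|x'|\le1$, $\varphi=0$ for $|x'|\ge K$, and $\norm f_{L^1}\lesssim aK^{d-1}$. Moreover, $\norm f_{H^s}\lesssim aK^{-1/2}$ if $d=1$, and $\norm f_{H^s}\lesssim a(\log K)^{-1/2}$ if $d=2$. So $f$ has the required size.

Suppose that a wave with $|\eta|\le b/2$ and $|\nabla'\eta|\le1$ exists. Korn's inequality holds on all such domains with a single constant. Indeed, they are covered with bounded overlap by thin columns $\mathcal C$, each star-shaped with respect to a ball $\mathcal B\subset\Omega_{b/2}$ of fixed radius. On such a column, $\norm{\nabla w}_{L^2(\mathcal C)}\lesssim\norm{\D w}_{L^2(\mathcal C)}+\norm{\nabla w}_{L^2(\mathcal B)}$ by \cite{KO}. We sum these bounds and apply Korn's inequality in $\Omega_{b/2}$. Lemma \ref{energy} now gives
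\[
\norm w_{H^1}^2\lesssim\int\nabla'\varphi\cdot\mathbf m=\gamma\int\eta\,\p_1\varphi\lesssim a|\gamma|K^{d-1}\le a/K.
\]

Fix $\rho\in C_c^\infty(\{|x'|<1\})$ with $\rho\ge0$ and $\int\rho=1$. Fix also a smooth $\chi(x_n)$ that vanishes near $0$ and equals $1$ for $x_n\ge b/4$. Let $\vartheta\in C_c^\infty(\R^d)$ solve $\p_1\vartheta=\rho-\rho(\cdot-2Ke_1)$, and set
\[
v=-\vartheta\,\p_n\chi\,e_1+\chi\,\p_1\vartheta\,e_n.
\]
This field is solenoidal, vanishes on $\Sigma_0$, and has $v\cdot\cN=\p_1\vartheta$ on the free surface. It satisfies $\norm v_{L^\infty}\lesssim1$ and $\norm v_{H^1}\lesssim K^{1/2}$. Testing the momentum equation with $v$ gives
\[
a=\int_{\R^d}\varphi\,\p_1\vartheta=\int_{\R^d}(\fg\eta-\sigma\cH)\p_1\vartheta+\int_{\Omega_{b+\eta}}\Big(\big((w-\gamma e_1)\cdot\nabla w\big)\cdot v+\frac\mu2\D w:\D v\Big).
\]
The first integral on the right is at most $\fg b+2\sigma\norm{\nabla'\rho}_{L^1}$. Hence $a\le C_2(1+\sqrt a+a/K)$, with $C_2$ independent of $a$ and $K$. This fails when $K\ge2C_2$ and $a$ is a sufficiently large constant.
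\end{proof}

\end{document}
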